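\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage{parskip}
\usepackage{tikz}
\usepackage{caption}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\df}{\mathrm{d}}
\newcommand{\1}{\mathbf{1}}

\begin{document}

\title{Unique Posterior Quantiles via Full Support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the main theorem of Kolotilin and Wolitzky (2024). The theorem says that the feasible distributions of a posterior $q$-quantile form a stochastic dominance interval, that one matching experiment generates the whole interval, and that, when the prior has a positive density, a dense part of the interval can be generated without ties between quantiles. The new step is the treatment of ties. We mix each matching posterior with a reweighted copy of the prior that has the desired quantile. The mixture has full support, so it has no other $q$-quantile. This construction applies directly to every distribution in the interval, with no discretization and no densities.

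\bigskip
\noindent\emph{JEL Classification:} C61, D72, D82
\end{abstract}

\maketitle

\section{Introduction}

In a number of economic models, a posterior distribution matters only through its median or some other quantile. Examples are \emph{gerrymandering}, where a district's median voter decides who wins it \citep{FH}; \emph{apparent overconfidence}, where people rank themselves by the medians of their beliefs \citep{BD}; and \emph{persuasion} of a receiver with absolute-error loss \citep{YZ}. In each case, one wants to know which distributions of the quantile an experiment can generate.

Theorem 1 of \citet{KW} answers this question in three parts. The feasible distributions are those lying between two truncations of the prior. All of them arise from one experiment, \emph{$q$-quantile matching}, under different ways of breaking ties between quantiles. And, if the prior has a positive density, each of them is a limit of distributions that arise with no ties at all. The third part takes up about two thirds of their proof.

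We prove the whole theorem more simply, using the fact that \emph{a distribution with full support has only one $q$-quantile}. To illustrate, let the state be uniform on $[0,1]$ and consider the median. Matching draws $p$ uniformly from $(0,1)$ and induces the posterior $G_p$ with equal mass at $p/2$ and $(1+p)/2$. Suppose we want a given point $x_p$ between these two states to be the only median. Let $F_p$ spread half of its mass evenly below $x_p$ and half evenly above. Any mixture of $G_p$ with a positive amount of $F_p$ has median $x_p$ and full support, so the tie disappears (Figure \ref{f:mix}). The mass needed for all of these mixtures can be taken from an arbitrarily small fraction of the prior. What remains of that fraction is disclosed.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=7.5cm,y=5cm]
\draw[->] (0,0) -- (1.08,0) node[right] {$\theta$};
\draw[->] (0,0) -- (0,1.08);
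\draw[dotted] (0,0.5) -- (0.25,0.5);
\draw[dotted] (0.375,0) -- (0.375,0.5);
\draw[very thick,red] (0,0) -- (0.25,0) (0.25,0.5) -- (0.75,0.5) (0.75,1) -- (1,1);
\draw[very thick,blue] (0,0) -- (0.375,0.5) -- (1,1);
\draw[thick,dashed] (0,0) -- (0.25,0.1111) (0.25,0.4444) -- (0.375,0.5) -- (0.75,0.6) (0.75,0.9333) -- (1,1);
\node[circle,fill,inner sep=1.5pt] at (0.375,0.5) {};
\node[below] at (0,0) {$0$};
\node[below] at (0.25,0) {$\frac14$};
\node[below] at (0.375,0) {$x_p$};
\node[below] at (0.75,0) {$\frac34$};
\node[below] at (1,0) {$1$};
\node[left] at (0,0.5) {$\frac12$};
\node[left] at (0,1) {$1$};
\node[red] at (0.62,0.42) {$G_p$};
\node[blue] at (0.56,0.76) {$F_p$};
\end{tikzpicture}
\caption{Removing a Tie Between Medians}
\label{f:mix}
\caption*{\emph{Notes:} Here $p=1/2$ and $x_p=3/8$. The matching posterior $G_p$ is flat at height $1/2$. The reweighted prior $F_p$ is strictly increasing and passes through $(x_p,1/2)$. Their mixture (dashed) inherits both properties of $F_p$.}
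\end{figure}

The theorem is due to \citet{KW}, following closely related results of \citet{BD} and \citet{YZ}. For its first two parts, we keep Kolotilin and Wolitzky's experiment and selection and only shorten the calculations. Our contribution is the argument for the third part.\footnote{All descriptions of their theorem and proof refer to the February 2024 version, arXiv:2402.17142, which also gives the earlier history of the matching experiment.}

\section{Implementation and Unique Implementation}

This section states the theorem and explains how our argument differs from earlier ones.

Let $\Delta(\Theta)$ be the set of distributions on a nondegenerate compact interval $\Theta=[\ul\theta,\ol\theta]$, with the topology of weak convergence. For $G\in\Delta(\Theta)$, we write $G(x)$ for its cumulative distribution function and $G[B]$ for the probability of an event $B$. An inequality such as $G\le G'$ compares cumulative distribution functions pointwise. The point mass at $x$ is $\delta_x$. We say that $G$ has \emph{full support} if $G[B]>0$ for each nonempty open interval $B\subset\Theta$.

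Fix $q\in(0,1)$. The \emph{$q$-quantiles} of $G$ form the set
\[
X(G)=\{x\in\Theta:\ G[\theta\le x]\ge q\ \text{ and }\ G[\theta\ge x]\ge 1-q\}.
\]
For $p\in(0,1)$, the lowest $p$-quantile of $G$ is $G^{-1}(p)=\min\{x\in\Theta:G(x)\ge p\}$.

Given a prior $F\in\Delta(\Theta)$, an \emph{experiment} is a Borel probability measure $\tau$ on $\Delta(\Theta)$ with $\int G\,\df\tau(G)=F$ \citep{KG}. It \emph{implements} $H\in\Delta(\Theta)$ if there is a random pair $(G,x)$ with $G\sim\tau$, $x\sim H$, and $x\in X(G)$ almost surely. The selection $x$ is \emph{deterministic} if it is a measurable function of $G$.\footnote{We allow random selections, as do \citet{YZ}. \citet{KW} write the selection as a function $\chi(G)$. For atomless priors we prove the theorem under both readings. For arbitrary priors the selection must be allowed to be random, or else parts 1 and 2 are false; see Section \ref{s:discussion}.} The experiment \emph{uniquely implements} $H$ if, in addition, $X(G)$ is almost surely a single point. In that case $x=G^{-1}(q)$, so the selection is deterministic. We write $\mathcal H$ for the set of distributions that some experiment implements, and $\mathcal H^\star$ for the set that some experiment uniquely implements.

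The bottom $q$ and the top $1-q$ of the prior, each rescaled to have mass one, are
\[
\ol H(x)=\min\Big\{\frac{F(x)}{q},1\Big\}
\qquad\text{and}\qquad
\ul H(x)=\max\Big\{0,\frac{F(x)-q}{1-q}\Big\}.
\]
Thus $F=q\ol H+(1-q)\ul H$, and the inverses are $\ol H^{-1}(p)=F^{-1}(qp)$ and $\ul H^{-1}(p)=F^{-1}(q+(1-q)p)$. The \emph{$q$-quantile matching experiment} $\tau^\star$ is the distribution of
\[
G_p=q\,\delta_{\ol H^{-1}(p)}+(1-q)\,\delta_{\ul H^{-1}(p)}
\]
when $p$ is uniform on $(0,1)$.

\begin{theorem}\label{t:main}
For every prior $F$ and every $q\in(0,1)$:
\begin{enumerate}
\item $\mathcal H=\{H\in\Delta(\Theta):\ul H\le H\le\ol H\}$.
\item The experiment $\tau^\star$ implements all of $\mathcal H$. If $F$ is atomless, it does so with deterministic selections.
\item Suppose that $F$ has full support, as it does if it has a positive density. Then for each $H\in\mathcal H$ there is $K\in\Delta(\Theta)$ such that $(1-e)H+eK\in\mathcal H^\star$ for all $e\in(0,1]$. Moreover, the closure of $\mathcal H^\star$ is $\mathcal H$, and every continuous $V:\Theta\to\mathbb R$ satisfies
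\begin{equation}\label{e:value}
\sup_{H\in\mathcal H^\star}\int V\,\df H=\max_{H\in\mathcal H}\int V\,\df H.
\end{equation}
\end{enumerate}
\end{theorem}

The bounds in part 1 come from averaging the inequalities that define a quantile. Conversely, the bounds place $x_p=H^{-1}(p)$ between the two atoms of $G_p$, so selecting $x_p$ at $G_p$ implements $H$.

For part 3, the one thing to check is that the prior contains enough mass to perturb all of the posteriors at once. In the uniform-median example, $F_p$ has density $1/(2x_p)\le 1/p$ below $x_p$ and density $1/(2-2x_p)\le1/(1-p)$ above $x_p$. So the measure $p(1-p)F_p$ fits under the prior for each $p$, and hence so does its average over $p$. We can therefore run the matching experiment on a fraction $1-e$ of the prior and use the other fraction $e$ to add $ep(1-p)F_p$ to the $p$th pair.

The closest argument is that of \citet{KW}, who also reserve a fraction $e$ of the prior, but use it to put an atom at the desired quantile. That device can only produce distributions that are absolutely continuous with respect to the prior.\footnote{If $F[B]=0$, then $G[B]=0$ almost surely, so a selected atom of $G$ almost surely lies outside $B$.} They therefore interpolate $H$ on a sequence of dyadic grids and construct posteriors from the densities of the interpolants. They then verify by a change of variables that these posteriors average to the prior, and bound the interpolation error by uniform continuity. Spreading the added mass over $\Theta$ places no restriction on $H$, so none of these steps is needed.

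Among other approaches, \citet{BD} treat experiments with finitely many posteriors. \citet{YZ} obtain part 1 and a dense family of uniquely implementable distributions by finding the extreme points of a stochastic dominance interval and applying Choquet's theorem. \citet{NV} study feasible distributions of posteriors with prescribed properties, such as given quartiles, through a generalization of Gale's demand theorem. Finally, the general idea of moving a posterior toward a belief at which the desired action is uniquely optimal is familiar from work on tie-breaking in persuasion; see \citet{LRS} and \citet[Appendix B]{DFP}. What we add is the choice of $F_p$ and of the weights $p(1-p)$, which makes this possible for a continuum of quantiles simultaneously.

\section{Discussion}\label{s:discussion}

We close with two comments on the scope of the theorem.

First, the approximation in part 3 is in total variation. Replacing $H$ with $(1-e)H+eK$ changes the expectation of any bounded measurable $V$ by at most $e(\sup V-\inf V)$. So, under a full-support prior, ruling out ties does not lower the supremum of a designer's payoff even when her objective is discontinuous. We do not characterize $\mathcal H^\star$ exactly, a problem that \citet{KW} leave open.

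Second, one example explains both our convention on selections and the need for a support condition. Let $\Theta=[0,1]$ and $F=q\delta_0+(1-q)\delta_1$, so that every $H\in\Delta(\Theta)$ lies between $\ul H$ and $\ol H$. Under any experiment, almost every posterior has the form $r\delta_0+(1-r)\delta_1$. Its set of $q$-quantiles is $\{0\}$ if $r>q$, $\{1\}$ if $r<q$, and $[0,1]$ if $r=q$. A deterministic selection thus takes at most three values on these posteriors, so parts 1 and 2 require randomization for this prior. Also, every member of $\mathcal H^\star$ is concentrated on $\{0,1\}$, so part 3 does not extend to all priors.

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{t:main}]
For any $H\in\Delta(\Theta)$, we have $H^{-1}(p)\le x$ iff $p\le H(x)$, and so
\begin{equation}\label{e:inverse}
\int_0^1\delta_{H^{-1}(p)}\,\df p=H.
\end{equation}

\emph{Parts 1 and 2.} If $x\in X(G)$, then $q\delta_x\le G\le q+(1-q)\delta_x$. Taking expectations shows that each $H\in\mathcal H$ satisfies $qH\le F\le q+(1-q)H$, that is, $\ul H\le H\le\ol H$.

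Conversely, \eqref{e:inverse} gives $\int_0^1G_p\,\df p=q\ol H+(1-q)\ul H=F$, so $\tau^\star$ is an experiment. If $\ul H\le H\le\ol H$, then $x_p=H^{-1}(p)$ satisfies
\begin{equation}\label{e:between}
F^{-1}(qp)=\ol H^{-1}(p)\le x_p\le\ul H^{-1}(p)=F^{-1}(q+(1-q)p).
\end{equation}
Hence $x_p\in X(G_p)$. Since $x_p\sim H$ by \eqref{e:inverse}, $\tau^\star$ implements $H$. If $F$ is atomless, then $p=\ol H(G_p^{-1}(q))$, so $x_p$ is a measurable function of $G_p$.

\emph{Part 3.} Fix $H\in\mathcal H$, with $x_p$ as above. By \eqref{e:between}, we have $F[\theta\le x_p]\ge qp$ and $F[\theta\ge x_p]\ge(1-q)(1-p)$. So the reweighted prior
\[
F_p=q\,F[\,\cdot\mid\theta\le x_p]+(1-q)\,F[\,\cdot\mid\theta\ge x_p]
\]
is well defined,\footnote{It is also measurable in $p$, because for each Borel set $B$ the numerators and denominators of the two conditional probabilities are monotone in $p$.} and for every Borel set $B$,
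\[
\min\{q,1-q\}\,F[B]\ \le\ F_p[B]\ \le\ \frac{F[B]}{p}+\frac{F[B]}{1-p}\ =\ \frac{F[B]}{p(1-p)}.
\]
By the lower bound, $F_p$ has full support. By the upper bound, the remainder $R=F-\int_0^1p(1-p)F_p\,\df p$ is a nonnegative measure. For $e\in(0,1]$, split the prior as
\[
F=\int_0^1\big((1-e)G_p+e\,p(1-p)F_p\big)\,\df p+e\int_\Theta\delta_\theta\,\df R(\theta).
\]
This splitting defines an experiment. The first integrand, divided by its mass $m_p=1-e+ep(1-p)$, is the posterior with probability $m_p\,\df p$, and $\delta_\theta$ is the posterior with probability $e\,\df R(\theta)$.

The posterior indexed by $p$ has $x_p$ as a $q$-quantile, because both $G_p$ and $F_p$ do. It has no other, because it has full support, whereas a distribution puts no mass strictly between two of its $q$-quantiles. The only $q$-quantile of $\delta_\theta$ is $\theta$. By \eqref{e:inverse}, the experiment therefore uniquely implements
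\[
\int_0^1m_p\,\delta_{x_p}\,\df p+eR=(1-e)H+eK,
\qquad\text{where}\quad K=\int_0^1p(1-p)\,\delta_{x_p}\,\df p+R.
\]
Taking $e=1$ shows that $K\in\Delta(\Theta)$, and letting $e\to0$ shows that $\mathcal H^\star$ is dense in $\mathcal H$.

Finally, $\mathcal H$ is closed: a weak limit of its members satisfies the bounds in part 1 at $\ol\theta$ and at every point that is not an atom of the limit, and hence everywhere by right-continuity. So $\mathcal H$ is the closure of $\mathcal H^\star$, and it is compact because $\Delta(\Theta)$ is. Since $H\mapsto\int V\,\df H$ is continuous, \eqref{e:value} follows.
\end{proof}

\begin{thebibliography}{9}

\bibitem[Beno\^{\i}t and Dubra(2011)]{BD}
Beno\^{\i}t, J.-P., and J. Dubra (2011): ``Apparent Overconfidence,'' \emph{Econometrica}, 79, 1591--1625.

\bibitem[Dai et~al.(2026)]{DFP}
Dai, Y., D. Fudenberg, and H. Pei (2026): ``Bayesian Persuasion with Selective Disclosure,'' arXiv:2601.05914.

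\bibitem[Friedman and Holden(2008)]{FH}
Friedman, J. N., and R. T. Holden (2008): ``Optimal Gerrymandering: Sometimes Pack, but Never Crack,'' \emph{American Economic Review}, 98, 113--144.

\bibitem[Kamenica and Gentzkow(2011)]{KG}
Kamenica, E., and M. Gentzkow (2011): ``Bayesian Persuasion,'' \emph{American Economic Review}, 101, 2590--2615.

\bibitem[Kolotilin and Wolitzky(2024)]{KW}
Kolotilin, A., and A. Wolitzky (2024): ``Distributions of Posterior Quantiles via Matching,'' \emph{Theoretical Economics}, 19, 1399--1413. arXiv:2402.17142.

\bibitem[Lipnowski et~al.(2024)]{LRS}
Lipnowski, E., D. Ravid, and D. Shishkin (2024): ``Perfect Bayesian Persuasion,'' working paper.

\bibitem[Nguyen and Vohra(2024)]{NV}
Nguyen, T., and R. Vohra (2024): ``Persuasion, Posteriors \& Polymatroids,'' PIER Working Paper 24-025.

\bibitem[Yang and Zentefis(2024)]{YZ}
Yang, K. H., and A. K. Zentefis (2024): ``Monotone Function Intervals: Theory and Applications,'' \emph{American Economic Review}, 114, 2239--2270. arXiv:2302.03135.

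\end{thebibliography}

\end{document}
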